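\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Strategic Uncertainty in the Classic Model of Career Concerns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Holmstr\"om's two-period model of career concerns is widely taken to have one equilibrium. We show that once the worker may randomize, it has many. With quadratic cost and no contract, equilibrium is unique if textbook effort is below 2.5 standard deviations of output, and is not unique above 3.5. As output becomes precise, the number of equilibria grows without bound, and the worst loses a nonvanishing share of the effort credited to career concerns. No distribution of piece rates removes the problem. We also find the limiting cost of guaranteeing effort under limited liability. With continuous effort, a nonlinear contract attains the partial-implementation cost. With finitely many effort levels, career concerns save the employer nothing.
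\end{abstract}

\newpage

\section{Introduction}

A worker whose future wage depends on what the labor market learns from his output has a reason to work even without a contract. The standard account of this incentive is the model of \citet{holm1999}, in which output is the sum of effort, normal ability, and normal noise. Part of the model's appeal is that it makes a single prediction. The market subtracts the effort it expects from output. Its expectation therefore moves the level of the future wage but not the slope, and one first-order condition determines effort.

Other monitoring technologies lack this property. \citet{dejt1999} find multiple equilibria when effort multiplies ability. \citet{gali2026} study an employer who faces such \emph{strategic uncertainty}. With binary effort and binary output, they find the cheapest policy under which the worker works in all equilibria. They link the problem to complementarity between skill and effort, and they treat the additive model as the benchmark in which it cannot arise. The uniqueness argument for that benchmark, however, assumes that the market expects a single effort level. An employer who wants a guarantee must also rule out equilibria in which the worker randomizes, as Gan and Li do in their binary model. Two questions therefore remain for the workhorse model of the field. Is its equilibrium unique? And what does it cost to guarantee effort?

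We answer both in the two-period model with a risk-neutral worker, without adding any ingredient to it. The force behind our results is simple. A market that is unsure about effort attributes part of any extra output to effort, which flattens the wage schedule. The schedule is flattest at the outputs that leave the market least sure. If these outputs are low, a worker who plans low effort faces a low marginal return, and a worker who plans high effort faces a high one. Both plans can then be optimal despite convex costs, and the market's uncertainty confirms itself.

Proposition \ref{p-criterion} shows when this happens. With quadratic cost, the relevant statistic is the number $n$ of standard deviations by which career concerns raise output in the textbook equilibrium. That equilibrium is unique if $n\le\sqrt{2\pi}\approx2.51$. In Holmstr\"om's own setting, with no contract, it is not unique if $n\ge3.5$. Multiplicity thus needs neither complementarity nor extreme parameters.

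Our main result, Theorem \ref{t-main}, shows that the multiplicity is extensive and that it matters for effort. For every integer $k$ up to a constant times $n^2$, there is an equilibrium with exactly $k$ effort levels, and the order $n^2$ is sharp. Every effort level in a mixed equilibrium is below the textbook level. One might expect the gap to close as noise vanishes, since the worker's cost is strictly convex. It does not. In some equilibrium, with probability one, the worker withholds at least a fixed fraction of the effort that the textbook credits to career concerns.

We then turn to contracts. When $n$ is large, no distribution of piece rates implements a target effort in every equilibrium, so dispersing the strength of incentives does not solve the problem. Theorem \ref{t-cost} allows all random and nonlinear contracts that respect limited liability, and finds the cost of full implementation as output becomes precise. The answer depends on whether effort is divisible. If it is, one explicit contract fully implements the target at the partial-implementation cost. If effort lies on a finite grid, however fine, the employer must pay the whole cost of effort, as if the worker had no career. In both cases a single contract attains the limit.

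Finally, Proposition \ref{p-general} shows that every smooth cost with positive curvature admits arbitrarily many equilibria once output is precise enough.

\emph{Outline.} Section \ref{s-model} sets out the model, and Section \ref{s-su} gives conditions for uniqueness and for multiplicity. Section \ref{s-main} contains the main result, and Section \ref{s-impl} its consequences for contracts. Section \ref{s-ext} treats general costs and states what remains open. The Appendix contains the proofs.

\paragraph{Literature review.}
The additive normal model underlies the analysis of explicit contracts by \citet{gimu1992}, whose worker is risk averse, and the analyses of ratings by \citet{hola2021} and \citet{yild2026}. The pure equilibria studied in this literature remain equilibria. Our point is that, already in the simplest case, they are not the only ones. To our knowledge, this has not been shown before. The multiplicity in \citet{dejt1999} and \citet{abmf2017} rests on an interaction between effort and ability. \citet{kope2008} study mixed effort when effort raises future productivity, so that randomization creates reputational incentives. Here effort has no lasting effect, and randomization weakens them.

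The closest paper is \citet{gali2026}, from which we take the employer's objective and the idea of a public distribution over private contracts. That objective goes back to \citet{sega2003} and \citet{wint2004}, and \citet{halr2021} pursue it with private contracts. Gan and Li's supplemental appendix argues that additive monitoring, linear contracts, and strictly convex cost yield a unique equilibrium. Our results show that this conclusion must be restricted to pure strategies. Their theorems on binary output are unaffected. The finite-effort part of Theorem \ref{t-cost} is reminiscent of \citet{vdhu1997}, where mixed equilibria under small noise approximate the outcome with observable actions.

Our proofs borrow several tools. We use the variation-diminishing property of the normal kernel \citep{karl1968} and an inequality of \citet{naza1994}. Tracking solutions by a count of zeros follows \citet{rabi1971}, and the moment argument in Lemma \ref{l-moment} adapts \citet{lind1989}. Bounding a support through the zeros of an entire function follows \citet{smit1971} and \citet{powu2020}.

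\section{Model}\label{s-model}

\paragraph{Setup.} An employer (she) and a worker (he) are risk neutral. The worker privately chooses effort $a\in A$ at cost $c(a)$. Unless stated otherwise, $A=\R_+$. The cost is smooth and increasing, with $c(0)=0$ and $c''>0$. Our leading case is the \emph{quadratic cost} $c(a)=\kappa a^2/2$. Output is
\[
y=a+\theta+\nu,
\]
where ability $\theta\sim N(0,\sigma_\theta^2)$ and noise $\nu\sim N(0,\sigma_\nu^2)$ are independent and observed by no one. Let $\sigma^2=\sigma_\theta^2+\sigma_\nu^2$. Throughout, $Z$ is a standard normal variable and $\varphi$ is its density.

\paragraph{Career concerns.} After seeing output, the market pays the worker his expected ability. He weights this payment by $\delta>0$. The \emph{career weight} is
\[
\beta:=\delta\sigma_\theta^2/\sigma^2>0.
\]
Only $\beta$ and $\sigma$ matter for behavior. Whenever we let $\sigma\to0$, we hold $\beta$ fixed.

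\paragraph{Incentive policy.} A contract is a payment $w(y)$ whose expectation $W(a)=\E w(a+\sigma Z)$ is finite at every effort. A \emph{piece rate} $b\ge0$ pays $by$ plus a constant. The case $b=0$ is Holmstr\"om's. An \emph{incentive policy} $F$ is a distribution over contracts.

\paragraph{Timing and payoffs.} The employer announces $F$. The worker sees his own contract and chooses effort. The market sees only $F$ and $y$. If it believes that effort has distribution $G$, it estimates effort to be
\[
m_G(y)=\frac{\int a\,\varphi((y-a)/\sigma)\,dG(a)}{\int\varphi((y-a)/\sigma)\,dG(a)},
\]
and ability to be $(\sigma_\theta^2/\sigma^2)(y-m_G(y))$. The worker's payoff from effort $a$ is therefore
\begin{equation}\label{e-payoff}
U_G(a)=W(a)-c(a)+V_G(a),\qquad V_G(a):=\beta\big(a-\E m_G(a+\sigma Z)\big).
\end{equation}

\paragraph{Equilibrium.} An effort distribution $G$ is an \emph{equilibrium} if it is generated by a strategy that, under almost every contract, uses only maximizers of (\ref{e-payoff}). Every output is on path, so Bayes' rule determines all beliefs.

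\paragraph{Robustness.} The employer has a target effort $\hat a$.

\begin{definition}
\emph{A policy} partially implements \emph{$\hat a$ if the point mass at $\hat a$ is an equilibrium. It} fully implements \emph{$\hat a$ if this is the only equilibrium. Among policies whose contracts satisfy limited liability ($w\ge0$), let $W^P$ and $W^*$ be the infima of $\E_F W(\hat a)$ under partial and full implementation.}
\end{definition}

\section{Strategic Uncertainty}\label{s-su}

Fix a piece rate $b$, and suppose that $a^*>0$ solves $c'(a^*)=b+\beta$. The point mass at $a^*$ is the \emph{textbook equilibrium}. Strategic uncertainty is present if there is another one.

\paragraph{Career value.} We call $V_G$ the career value. It is smooth,\footnote{By Jensen's inequality, $e^{(m_G(y)-y)^2/2\sigma^2}\le1/\int e^{-(y-a)^2/2\sigma^2}dG(a)$. Hence $m_G$ grows at most linearly, whatever $G$ is.} and because $m_G'(y)=\Var_G(a\mid y)/\sigma^2$,
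\begin{equation}\label{e-slope}
V_G'(a)=\beta\big(1-\lambda_G(a)\big),\qquad\lambda_G(a):=\E m_G'(a+\sigma Z)\ge0.
\end{equation}
Here $\lambda_G(a)$ is the rate at which the market attributes extra output to effort. It is zero if $G$ is a point mass, which is the usual uniqueness argument. Otherwise it is strictly positive and varies with $a$. With quadratic cost, define
\[
n:=\frac{\beta}{\kappa\sigma}=\frac{a^*-b/\kappa}{\sigma}.
\]
Since $b/\kappa$ is effort without career concerns, $n$ is their textbook contribution in standard deviations of output.

\begin{proposition}\label{p-criterion}
\begin{enumerate}[label=(\roman*),nolistsep]
\item The textbook equilibrium is the only pure equilibrium. Every other equilibrium is supported in $[0,a^*)$.
\item If $c''\ge\beta/(\sigma\sqrt{2\pi})$ on $[0,a^*]$, there is no other equilibrium. With quadratic cost, this condition is $n\le\sqrt{2\pi}$.
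\item With quadratic cost, $b=0$, and $n\ge7/2$, there is an equilibrium in which the worker randomizes between zero effort and a positive effort.
\end{enumerate}
\end{proposition}

Uniqueness thus depends on the curvature of cost relative to $\beta/\sigma$, and additivity alone does not deliver it. To understand part (iii), consider a worker who does nothing. In the textbook equilibrium, the market blames his poor output on ability and luck. If it instead assigns a small probability to zero effort, that becomes a competitive explanation of very poor output. His reputation is partly protected, and he saves the whole cost of effort.

Shirking is rare in this equilibrium. The next section shows that others have a substantial effect on effort, in the sense that the effect survives as noise vanishes.

\section{Equilibrium Effort}\label{s-main}

Cost is quadratic throughout this section. Section \ref{s-aux} replaces the worker's global incentive constraints by finitely many equations, and Section \ref{s-res} states what their solutions imply.

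\subsection{An Auxiliary Problem}\label{s-aux}

Measure effort by $x=(a-b/\kappa)/\sigma$, output in the same way, and payoffs in units of $\beta\sigma$. Up to a constant, the worker's payoff is
\begin{equation}\label{e-norm}
u(x)=x-\E m_G(x+Z)-\frac{x^2}{2n},
\end{equation}
and textbook effort is $x=n$.

A \emph{configuration} $\xi$ of size $k$ consists of points $0=x_1<\dots<x_k$, positive weights $p_1,\dots,p_k$ that sum to one, and two real numbers $q_0,q_1$. These form an open subset of $\R^{2k}$. We call $d:=x_k$ the \emph{width}. Define
\begin{gather*}
M(y)=\sum_ip_ie^{x_iy},\qquad m=\frac{M'}{M},\qquad Q(y)=q_0+q_1y-\frac{y^2}{2n},\\
R=Q-m,\qquad H(x)=\E R(x+Z).
\end{gather*}
The function $m$ is nondecreasing with values in $[0,d]$, so $R$ and $H$ tend to $-\infty$ in both directions.

To interpret these objects, let $\underline x=n(1-q_1)$, and let $G_\xi$ put probability proportional to $p_ie^{x_i^2/2}$ on effort $\underline x+x_i$. Bayes' rule gives $m_{G_\xi}(\underline x+y)=\underline x+m(y)$, so $u(\underline x+x)=H(x)$ up to a constant. Indifference and the first-order conditions then read
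\begin{equation}\label{e-aux}
H(x_i)=H'(x_i)=0\qquad\text{for }i=1,\dots,k.\tag{AP}
\end{equation}
Since $H$ must have $k$ peaks, concavity cannot show that these conditions are sufficient. A count of zeros does.

\begin{lemma}\label{l-zeros}
For every configuration of size $k$, each of $R$ and $H$ has at most $2k$ real zeros, counted with multiplicity.
\end{lemma}

A solution of (\ref{e-aux}) uses up all $2k$ zeros, so $H$ is negative everywhere else. If $q_1\le1$, all the efforts $\underline x+x_i$ are also feasible. This proves the following result.

\begin{proposition}\label{p-aux}
If $\xi$ solves (\ref{e-aux}) and $q_1\le1$, then $G_\xi$ is an equilibrium with exactly $k$ effort levels.
\end{proposition}

\subsection{Main Result}\label{s-res}

\begin{theorem}\label{t-main}
There are absolute constants $\eta,\gamma,n_0,C>0$ such that the following holds for quadratic cost, every piece rate $b\ge0$, and every $n\ge n_0$.
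\begin{enumerate}[label=(\roman*),nolistsep]
\item For every integer $k$ with $1\le k\le\eta n^2$, there is an equilibrium with exactly $k$ effort levels.
\item There is an equilibrium in which every effort level is at most $\big(b+(1-\gamma)\beta\big)/\kappa$.
\item Every equilibrium has at most $Cn^2$ effort levels.
\end{enumerate}
\end{theorem}

Textbook effort is $(b+\beta)/\kappa$. By part (ii), an employer who plans for the worst equilibrium must therefore write off a fixed fraction of the career weight, however precise output is. By part (i), the number of equilibria grows at least in proportion to $1/\sigma^2$.

For intuition, note that randomizing over a range comparable to $\sigma$ is enough to make $\lambda_G$ sizable. When $\sigma$ is small, cost is nearly linear over such a range. A flatter but still nearly linear career value can then leave the worker indifferent, provided that he works where marginal cost is correspondingly lower. A small amount of randomization thus moves the whole effort distribution a long way. Making the indifference exact requires many effort levels.

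The proof deforms (\ref{e-aux}) into a moment problem that has exactly one solution for each $k$, and follows solutions back by topological degree. Lemma \ref{l-zeros} prevents effort levels from merging or disappearing along the way, because fewer than $k$ levels cannot produce $2k$ zeros. The main work is to show that the width stays below $\sqrt k/10$ as long as $k\le\eta n^2$. So many zeros in so short an interval force the payoff to be almost flat well beyond the highest effort level. But the payoff falls at least quadratically beyond textbook effort. Textbook effort must therefore be far above the support.

\section{Interpretations and Implications}\label{s-impl}

We keep the quadratic cost and fix a target $\hat a>\beta/\kappa$, so that some explicit incentive is needed.

\subsection{Linear Contracts}

The piece rate $\underline b=\kappa\hat a-\beta$ partially implements the target. In the binary model of \citet{gali2026}, dispersing bonuses above the partial-implementation level is the cheapest route to full implementation. The analogous policy is unavailable here.

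\begin{proposition}\label{p-linear}
Suppose $n\ge n_0$. No distribution over piece rates fully implements $\hat a$. A single piece rate that yields expected effort of at least $\hat a$ in every equilibrium must be at least $\underline b+\gamma\beta$.
\end{proposition}

A piece rate shifts the worker's problem along the effort axis and leaves its curvature unchanged. An employer who can impose unlimited penalties can supply the curvature herself. Subtracting $\psi(y-\hat a)^2/2$ from the contract $\underline by$ adds $\psi$ to $c''$. The proof of Proposition \ref{p-criterion}(ii) then gives uniqueness once $\kappa+\psi\ge\beta/(\sigma\sqrt{2\pi})$. We next ask what she can do under limited liability.

\subsection{The Cost of Robustness}

Let $\underline W=\frac\kappa2(\hat a-\beta/\kappa)^2$. This is what the worker gives up by choosing $\hat a$ rather than the effort that textbook career concerns alone would induce. It is strictly less than $c(\hat a)$.

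\begin{theorem}\label{t-cost}
\begin{enumerate}[label=(\roman*),nolistsep]
\item Suppose $A=\R_+$ or $A=[0,\hat a]$. For all $\sigma>0$ and $\varepsilon>0$, the contract
\begin{equation}\label{e-contract}
w(y)=\frac\kappa2\Big(y-\frac\beta\kappa\Big)^2+\varepsilon\,\mathbf 1\{-\hat a\le y\le3\hat a\}
\end{equation}
fully implements $\hat a$. Moreover, $\underline W\le W^P\le W^*\le\underline W+\kappa\sigma^2/2$.
\item Suppose $A$ is finite, with smallest element $0$ and largest element $\hat a$. Then still $W^P\le\underline W+\kappa\sigma^2/2$, but $W^*\to c(\hat a)$ as $\sigma\to0$.
\end{enumerate}
\end{theorem}

The first term of (\ref{e-contract}) offsets both the cost of effort and the textbook career value, so that on its own it makes every pure effort an equilibrium. The second term breaks the tie. Its marginal incentive decays faster than any $\lambda_G$ can, which gives the worker a unique best reply to every relevant belief. Like Gan and Li's optimal policy, this contract defeats adverse beliefs by the smallest possible margin. It does so through the shape of one contract, with no dispersion across workers.

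The contract is delicate, because it is not monotone and leaves the worker nearly indifferent. Part (ii) shows that no policy can preserve the saving once effort is discrete. With precise output, the market recognizes any effort level that it expects with nonnegligible probability, and all such levels earn about the same reputation. We show that every policy then has an equilibrium in which the worker behaves almost as if he had no career concerns. In particular, without a contract there is an equilibrium in which he exerts zero effort with probability close to one.

\section{Extensions}\label{s-ext}

\subsection{General Effort Costs}

\begin{proposition}\label{p-general}
Fix any cost function as in Section \ref{s-model}, a piece rate $b$, and a career weight $\beta$, with $a^*>0$. For every $k\ge2$ and all sufficiently small $\sigma$, there is an equilibrium with exactly $k$ effort levels. These levels span an interval of length of order $\sigma^{4/3}$, at a distance of order $\sigma^{2/3}$ below $a^*$.
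\end{proposition}

In these equilibria the randomization is negligible relative to the noise. Hence $m_G'\to0$ uniformly, and the wage is strictly increasing in output. Yet the shortfall in effort, measured in standard deviations of output, grows without bound.

\subsection{Remaining Questions}

Proposition \ref{p-criterion} does not settle uniqueness for $\sqrt{2\pi}<n<7/2$. The constants $\eta$ and $\gamma$ delivered by our proof are small, and we do not determine the exact limiting loss. The nonvanishing loss with continuous effort is proved only for quadratic cost. Like \citet{gali2026}, we count all equilibria and do not ask which survive refinements. Finally, with more than two periods, randomization gives the worker private information about his ability that affects his later choices, and a different analysis is needed.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
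\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\section{}

Zeros are counted with multiplicity, $\partial$ denotes differentiation, and $C$ denotes absolute constants that may change from line to line. An \emph{exponential polynomial} is a function $\sum_lP_l(y)e^{z_ly}$ with real polynomials $P_l$ and distinct real exponents $z_l$. Its \emph{order} is $\sum_l(1+\deg P_l)$. By Rolle's theorem, a nonzero exponential polynomial of order $J$ has at most $J-1$ real zeros.

\subsection{Proof of Proposition \ref{p-criterion}}

\emph{Part (i).} By (\ref{e-slope}), $U_G'=b+\beta-c'-\beta\lambda_G$. If $G$ is a point mass, the unique maximizer is $a^*$. Otherwise $\lambda_G>0$, so $U_G'<0$ on $[a^*,\infty)$.

\emph{Part (ii).} Let $a_1<a_2$ be the extreme points of the support of a mixed equilibrium. Then $U_G'(a_1)\le0=U_G'(a_2)$. Since $m_G$ takes values in $[a_1,a_2]$, we have $\int m_G'\le a_2-a_1$, and so $0<\lambda_G\le(a_2-a_1)/(\sigma\sqrt{2\pi})$. Therefore
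\[
c'(a_2)-c'(a_1)\le\beta\big(\lambda_G(a_1)-\lambda_G(a_2)\big)<\frac{\beta(a_2-a_1)}{\sigma\sqrt{2\pi}},
\]
which contradicts the bound on $c''$.

\emph{Part (iii).} We use the units of (\ref{e-norm}) and Lemma \ref{l-zeros}, which is proved independently below. If $G$ has support $\{0,d\}$, then $m_G(y)=d/(1+e^{-d(y+t)})$, and every $t\in\R$ arises from some choice of probabilities. Let $X$ be a standard logistic variable independent of $Z$, and let $\Psi$ be the distribution function of $Z+X/d$. Then $\E m_G(x+Z)=d\,\Psi(x+t)$. We look for a common zero of
\[
f_1:=u'(d)=1-\frac dn-d\,\Psi'(d+t),\qquad f_2:=\frac{u(d)-u(0)}d=1-\frac d{2n}-\Psi(d+t)+\Psi(t)
\]
in the rectangle $0.95n\le d\le n$, $-0.2\le t\le0$. Note that $d\ge3.325$ there.

We have $\varphi(z)\le\varphi(0)e^{d^2/8-dz/2}$ and $\E e^{X/2}=\pi/2$. Hence $\Psi'(z)=\E\varphi(z-X/d)\le0.627e^{d^2/8-dz/2}$. On the rectangle this gives
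\[
d\,\Psi'(d+t)\le0.627\,d\,e^{-3d^2/8+d/10}<0.05,\qquad1-\Psi(d+t)\le\frac{1.254}d\,e^{-3d^2/8+d/10}<0.01.
\]
Since $\E X^2=\pi^2/3$, Jensen's inequality gives $\Psi'(t)\ge\varphi(0)e^{-(t^2+\pi^2/(3d^2))/2}>1/3$.

It follows that $f_1>0$ when $d=0.95n$, and $f_1<0$ when $d=n$. When $t=0$, we have $f_2\ge1-\Psi(d)>0$. When $t=-0.2$, we have $f_2<0.525-0.99+(0.5-0.2/3)<0$. The Poincar\'e--Miranda theorem yields a common zero.

At that point, extend $u-u(0)$ to $\R$ by the same formula. It is the function $H$ of a configuration of size two. It has a double zero at $d$ and a zero at $0$, where its slope is $1-d\,\Psi'(t)<0$. As it tends to $-\infty$ on the left, it also has a negative zero. By Lemma \ref{l-zeros} it has no others. Hence $u\le u(0)=u(d)$ on $\R_+$, and $G$ is an equilibrium. \qed

\subsection{Proof of Lemma \ref{l-zeros}}

The zeros of $R$ are those of $N:=MR=\sum_ip_i(Q(y)-x_i)e^{x_iy}$. For every real polynomial $r$,
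\begin{equation}\label{e-op}
r(\partial)N(y)=\sum_ip_ie^{x_iy}\Big[r(x_i)\big(Q(y)-x_i\big)+r'(x_i)Q'(y)-\frac{r''(x_i)}{2n}\Big].
\end{equation}
For $r(x)=\prod_i(x-x_i)^2$, the right side is negative everywhere. By Rolle's theorem, each of the $2k$ factors $\partial-x_i$ lowers the number of zeros by at most one. Hence $N$ has at most $2k$ zeros. This argument does not use the normalization $x_1=0$.

For $H$, we record a standard fact. Let $f$ be continuous with polynomial growth, and suppose that $x\mapsto\E f(x+Z)$ has at least $j+1$ real zeros. Fix any $j+1$ of them.
\begin{enumerate}[label=(S),nolistsep]
\item\label{f-sign} For any $j$ distinct real points, there is a nonzero exponential polynomial $S$ of order at most $j+1$, with exponents among the chosen zeros, that changes sign exactly at those points and satisfies $\int fS\varphi=0$.
\end{enumerate}
Indeed, $e^{x^2/2}\E f(x+Z)=\int f(y)e^{xy}\varphi(y)dy$. A zero of multiplicity $l$ at $z$ therefore makes $f\varphi$ orthogonal to $y^ie^{zy}$ for all $i<l$. The chosen zeros supply $j+1$ such functions. Some nonzero combination of them vanishes at the $j$ points. It has at most $j$ zeros, so these are simple and there are no others.

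Now suppose that $H$ has $2k+1$ zeros. The function $R$ changes sign at $j\le2k$ points. By \ref{f-sign}, there is $S$ such that $RS$ has constant sign and $\int RS\varphi=0$. This is impossible. \qed

\subsection{Proof of Theorem \ref{t-main}}

The case $k=1$ is the textbook equilibrium, so let $k\ge2$. Step 1 defines the deformation. Steps 2 and 3 confine its solutions, and Step 4 solves its endpoint. Steps 5--7 prove the three parts of the theorem.

\medskip\emph{Step 1: the deformation.} For $s\in(0,1]$, let $H_s(x)=\E R(s(x+Z))$, so that $H_1=H$. Write $(z_0,\dots,z_{2k-1})=(x_1,x_1,\dots,x_k,x_k)$. Let $T_j$ be a convex combination of $z_0,\dots,z_j$ with weights uniform on the simplex and independent of $Z$. For $s\in[0,1]$, define
\[
\Phi_j(\xi,s)=\E R^{(j)}\big(s(T_j+Z)\big),\qquad j=0,\dots,2k-1.
\]
The map $\Phi$ is continuous. For $s>0$, the Hermite--Genocchi formula says that $s^j\Phi_j/j!$ is the divided difference of $H_s$ at $z_0,\dots,z_j$. Thus $\Phi(\xi,s)=0$ if and only if $H_s$ and $H_s'$ vanish at every $x_i$. At $s=1$ this is (\ref{e-aux}). At $s=0$, we have $\Phi_j=R^{(j)}(0)$.

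\medskip\emph{Step 2: locating the zeros of $R$.} We use the following inequality of \citet{naza1994}. Let $f$ be an exponential polynomial of order at most $J$ with exponents in $[-z,z]$. Let $I$ be an interval, and let $E\subset I$ have positive measure. Then
\begin{equation}\label{e-naz}
\sup_I|f|\le e^{z|I|}\Big(\frac{C|I|}{|E|}\Big)^{J-1}\sup_E|f|.
\end{equation}
The inequality is usually stated for constant coefficients $P_l$. The general case follows by letting exponents merge.

\begin{lemma}\label{l-window}
There is an absolute constant $L\ge160$ with the following property. Put $Y=L\sqrt k$. If $d\le\sqrt k$ and $\Phi(\xi,s)=0$ for some $s\in[0,1]$, then $R$ has $2k$ zeros in $[-Y,Y]$.
\end{lemma}

\begin{proof}
This is immediate for $s=0$. Let $s>0$, and suppose that $R(sy)$ changes sign at fewer than $2k$ points of $(-Y,Y)$. By \ref{f-sign}, there is $S\neq0$ of order at most $2k$, with exponents in $[0,\sqrt k]$, such that
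\[
R(sy)S(y)\ge0\text{ on }[-Y,Y]\qquad\text{and}\qquad\int R(sy)S(y)\varphi(y)dy=0.
\]
Let $f_1(y)=N(sy)$ and $f_2=S$. Both have order at most $3k$ and exponents in $[0,\sqrt k]$. Let $t_i>0$ be a lower quartile of $|f_i|$ under the uniform distribution on $[-\sqrt k,\sqrt k]$. For $|y|\ge\sqrt k$, apply (\ref{e-naz}) with $I=[-|y|,|y|]$ and $E=\{|f_i|\le t_i\}\cap[-\sqrt k,\sqrt k]$. This gives
\[
|f_i(y)|\le t_ie^{2\sqrt k|y|}\big(C|y|/\sqrt k\big)^{3k}\le t_ie^{C\sqrt k|y|}.
\]
On the other hand, both inequalities $|f_i|\ge t_i$ hold on at least half of $[-\sqrt k,\sqrt k]$. Since $e^{-\sqrt k|y|}\le M(sy)\le e^{\sqrt k|y|}$, we obtain
\[
0=\int\frac{f_1(y)f_2(y)}{M(sy)}\varphi(y)dy\ge t_1t_2\Big(\sqrt k\,\varphi(0)e^{-3k/2}-\int_{|y|>L\sqrt k}e^{C\sqrt k|y|}\varphi(y)dy\Big).
\]
For a large absolute $L$, the right side is positive for all $k$, a contradiction. So $R$ has $2k$ zeros in $(-sY,sY)$.
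\end{proof}

Suppose that $R$ has $2k$ zeros in $[-Y,Y]$, that $d\le\sqrt k$, and that $k\le\eta n^2$ with $\eta\le1$. We claim that
\begin{equation}\label{e-Q}
|Q'|\le\frac{2Y}n+\sqrt{\frac{2d}n}\le C\eta^{1/4}\quad\text{on }[-Y,Y],\qquad\text{and}\qquad|q_0|\le C\sqrt k.
\end{equation}
Let $x^*=nq_1$, so that $Q'(y)=(x^*-y)/n$. By Rolle's theorem, $Q'=m'\ge0$ at some point of $[-Y,Y]$, so $x^*\ge-Y$. Suppose $x^*>Y$. Then $Q(Y)\ge0$, because $Q$ increases on $[-Y,Y]$ and equals $m$ somewhere in it. By Lemma \ref{l-zeros}, $R<0$ beyond $Y$, so $Q(x^*)<d$. Hence $(x^*-Y)^2/(2n)\le d$. In all cases $|x^*|\le Y+\sqrt{2nd}$, which gives the bound on $Q'$. The bound on $q_0=Q(0)$ follows because $Q$ takes a value in $[0,d]$ on $[-Y,Y]$.

\medskip\emph{Step 3: bounding the width.} The polynomial used in Lemma \ref{l-zeros} spends two degrees on each point. We show that a wide configuration allows a polynomial of lower degree to do the same job.

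\begin{lemma}\label{l-poly}
Let $0=x_1<\dots<x_k=d$ and $0<h\le d/(16k)$. There are an index $j<k$ and a polynomial $P\ge0$ of degree at most $2k-2$ such that:
\begin{enumerate}[label=(\alph*),nolistsep]
\item $x_j\le d/4$ and $x_{j+1}-x_j\ge2h$;
\item the real zeros of $P$ are double zeros at $x_{j+1},\dots,x_k$, and its other zeros have imaginary part $\pm h$;
\item $|P'/P|\le C/h$ and $|P''/P|\le C/h^2$ on $(-\infty,x_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ minimize $x_i-(d/4)\sqrt{i/k}$ over $i$. Comparing with $i=1$ gives $x_j\le d/4$, so $j<k$. Move the origin to $x_j$, and put $v_l=x_{j+l}-x_j$ for $l=1,\dots,k-j$. Minimality gives $v_l\ge dl/\big(8\sqrt{k(j+l)}\big)$. Hence
\begin{equation}\label{e-v}
v_l\ge2hl\quad\text{for all }l,\qquad\sum_{l\ge j}\frac1{v_l}\le\frac{8\sqrt{2k}}d\sum_{l\le k}\frac1{\sqrt l}\le\frac2h.
\end{equation}
In particular, (a) holds.

We now add complex zeros on the left to offset the first $J:=\min\{j-1,k-j\}$ points on the right. Fix a smooth function $\tau\ge0$, supported in $[1/2,1]$, with $\int\tau(t)t^{-1}dt=1$. Let $\omega(t)=\sum_{l\le J}v_l^{-1}\tau(t/v_l)$. Its total mass is at most $J$. For each positive integer $i$ not exceeding this mass, choose $t_i$ with $\int_0^{t_i}\omega=i$. Define
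\[
P(x)=\prod_{l\le k-j}(x-v_l)^2\prod_i\big((x+t_i)^2+h^2\big).
\]
Its degree is at most $2(k-j)+2J\le2k-2$, and (b) holds.

For real $x\le0$, we have $P'(x)/P(x)=2\operatorname{Re}g(x)$, where
\[
g(z)=\sum_{l\le k-j}\frac1{z-v_l}+\sum_i\frac1{\zeta+t_i},\qquad\zeta:=z+\mathrm ih.
\]
By Cauchy's estimate, (c) follows if $|g(z)|\le C/h$ whenever $z$ is within $h/2$ of $(-\infty,0]$. For such $z$, we have $\operatorname{Im}\zeta\ge h/2$ and $\operatorname{Re}\zeta\le h/2$. We make three changes to $g$, each of size at most $C/h$.
\begin{itemize}[nolistsep]
\item Drop the terms with $l>J$. These have $l\ge j$ and $|z-v_l|\ge v_l/2$, so (\ref{e-v}) applies.
\item Replace $z$ by $\zeta$ in the terms with $l\le J$. The error is at most $\sum_l4h/v_l^2$.
\item Replace the second sum by $\int\omega(t)(\zeta+t)^{-1}dt$. The two cumulative masses differ by at most one, so integration by parts bounds the error by $\int|\zeta+t|^{-2}dt\le2\pi/h$.
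\end{itemize}
What remains is $\sum_{l\le J}v_l^{-1}\Theta(\zeta/v_l)$, where
\[
\Theta(w)=\frac1{w-1}+\int\frac{\tau(t)}{w+t}dt.
\]
Consider the region $\operatorname{Im}w>0$, $\operatorname{Re}w\le1/4$, which contains every $\zeta/v_l$. The integral equals $-\int\tau'(t)\log(w+t)dt$, so $\Theta$ is bounded on bounded parts of the region. It is $O(1/|w|)$ at infinity. It is $O(|w|)$ at zero, because it is analytic there and $\Theta(0)=0$. Thus $|\Theta(w)|\le C|w|/(1+|w|^2)$. By (\ref{e-v}), the remaining sum is at most
\[
C\sum_{l\ge1}\frac{|\zeta|}{4h^2l^2+|\zeta|^2}\le\frac Ch.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-width}
If the absolute constant $\eta>0$ is small enough and $k\le\eta n^2$, there is no configuration of width $d=\sqrt k/10$ for which $R$ has $2k$ zeros in $[-Y,Y]$.
\end{lemma}

\begin{proof}
Suppose there is one. Put $h=1/Y$. Since $L\ge160$, we have $h\le d/(16k)$. By (\ref{e-Q}), $|Q-q_0|\le d/8$ on $[-Y,Y]$ when $\eta$ is small.

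First suppose $q_0\ge d/2$. Take $j$ and $P$ from Lemma \ref{l-poly}, and let $r(x)=(x-x_j-h)P(x)$. We claim that every bracket in (\ref{e-op}) is negative for $y\in[-Y,Y]$. For $i>j$, this holds because $r(x_i)=r'(x_i)=0<r''(x_i)$. For $i\le j$, we have $r(x_i)<0$ and $Q(y)-x_i\ge d/8$. The bounds in Lemma \ref{l-poly}(c) also hold for $r$, so for small $\eta$,
\[
\Big|\frac{r'(x_i)}{r(x_i)}Q'(y)-\frac{r''(x_i)}{2n\,r(x_i)}\Big|\le\frac{C\eta^{1/4}}h+\frac C{nh^2}\le C\eta^{1/4}\sqrt k<\frac d8.
\]
This proves the claim.

If instead $q_0<d/2$, apply Lemma \ref{l-poly} to the reflected points $d-x_i$, and let $r(x)=P(d-x)$. At the $j$ highest points, $r(x_i)>0$ and $Q(y)-x_i\le-d/8$, and the same error bound applies. At the others, $r(x_i)=r'(x_i)=0<r''(x_i)$. Again every bracket is negative.

In either case, $\deg r\le2k-1$ and $r(\partial)N$ has no zero in $[-Y,Y]$. Each real linear factor of $r(\partial)$ removes at most one zero from that interval. Each remaining quadratic factor is conjugate, through multiplication by an exponential, to $\partial^2+h^2$. Since $\cos(hy)>0$ on $[-Y,Y]$ and
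\[
(\partial^2+h^2)f=\frac1{\cos hy}\,\partial\Big(\cos^2(hy)\,\partial\frac f{\cos hy}\Big),
\]
such a factor removes at most two zeros. So $N$ has at most $2k-1$ zeros in $[-Y,Y]$, a contradiction.
\end{proof}

\emph{Step 4: the moment problem.}

\begin{lemma}\label{l-moment}
For all $k\ge2$ and $n>0$, the system $\Phi(\xi,0)=0$ has exactly one solution. Its local degree is $\pm1$, it has $q_1>0$, and its width is $d_kn^{-1/3}$, where $d_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be the cumulants of the distribution that puts weight $p_i$ on $x_i$. Since $m^{(j)}(0)=\chi_{j+1}$, the system is
\[
q_0=\chi_1,\qquad q_1=\chi_2,\qquad\chi_3=-1/n,\qquad\chi_4=\dots=\chi_{2k}=0.
\]
For $\alpha\in\R$, define a linear functional on polynomials by
\[
\Lambda_\alpha(f)=\big[\exp\big(\alpha\partial^2/2-\partial^3/(6n)\big)f\big](0).
\]
Its formal cumulants are $0,\alpha,-1/n,0,0,\dots$. After centering, solutions correspond to the $k$-point distributions that agree with some $\Lambda_\alpha$ up to degree $2k$.

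Consider the quadratic form $f\mapsto\Lambda_\alpha(f^2)$ on polynomials of degree at most $k$. It is not positive semidefinite for $\alpha<0$. It is positive definite for large $\alpha$, because after rescaling it converges to the form of a normal distribution. If it is semidefinite at $\alpha$, it is definite at every $\alpha'>\alpha$. Indeed,
\[
\Lambda_{\alpha'}(f^2)=\E\Lambda_\alpha\big(f(\cdot+\sqrt{\alpha'-\alpha}\,Z)^2\big)\ge0.
\]
Equality for $f\ne0$ would put all translates of $f$ in the kernel of the form at $\alpha$. Their span contains the constants, whereas $\Lambda_\alpha(1)=1$. Hence there is exactly one $\alpha^\circ$ at which the form is semidefinite and singular.

A $k$-point distribution gives a semidefinite singular form, and it is determined by its moments up to order $2k$. So there is at most one solution. For existence, let $f$ be a nonzero element of least degree $j\le k$ in the kernel at $\alpha^\circ$. The form is definite below degree $j$, and $f$ is the orthogonal polynomial of degree $j$. By Gaussian quadrature, $f$ has $j$ simple real zeros, and a distribution with positive weights on them agrees with $\Lambda_{\alpha^\circ}$ below degree $j$. Since $\Lambda_{\alpha^\circ}(fg)=0$ whenever $\deg g\le k$, division by $f$ extends the agreement to degree $k+j$. The resulting configuration of size $j$, with $q_0=\chi_1$ and $q_1=\chi_2$, gives $R$ a zero of multiplicity at least $k+j$ at the origin. Lemma \ref{l-zeros} implies $k+j\le2j$. So $j=k$, and we have a solution. Its $q_1$ is a variance and is thus positive. The formula for its width follows by scaling.

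The first $2k-1$ moments are local coordinates for $k$-point distributions, since the Jacobian is a confluent Vandermonde determinant times $\prod_ip_i$. Hence $(\Phi_0,\dots,\Phi_{2k-2},\chi_2)$ are local coordinates for configurations. Consider the curve on which the first $2k-1$ coordinates vanish and $\chi_2=\alpha$. On it, the centered distribution agrees with $\Lambda_\alpha$ up to degree $2k-1$. If $f_\alpha$ is the monic polynomial of degree $k$ that vanishes on its support, then
\[
\Phi_{2k-1}=-\chi_{2k}=\Lambda_\alpha(f_\alpha^2).
\]
The form is definite below degree $k$, and $f_\alpha$ is orthogonal to that subspace. So this number is positive for $\alpha>\alpha^\circ$ and negative for $\alpha<\alpha^\circ$. The local degree is therefore $\pm1$.
\end{proof}

\emph{Step 5: part (i).} Fix $\eta$ small enough for Lemma \ref{l-width}, and so that (\ref{e-Q}) gives $|q_1|<1$. Let $k\le\eta n^2$, and let $\Omega$ be the open set of configurations of size $k$ with $d<\sqrt k/10$.

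We claim that the zero set of $\Phi$ in $\Omega\times[0,1]$ is compact. Take a sequence in it. By Lemma \ref{l-window} and (\ref{e-Q}), all coordinates are bounded, so we may assume that they converge. The functions $N$ then converge locally uniformly on $\mathbb C$. The limit has the same form, with $k'\le k$ distinct points of positive weight, so it has at most $2k'$ real zeros by Lemma \ref{l-zeros}. By Lemma \ref{l-window} and Hurwitz's theorem, it has at least $2k$ zeros in $[-Y,Y]$. Thus $k'=k$, and the limit is a configuration of size $k$. By Lemma \ref{l-width}, it lies in $\Omega$. This proves the claim.

The solution in Lemma \ref{l-moment} lies in $\Omega$. Otherwise we could raise $n$ until its width equals $\sqrt k/10$, contradicting Lemma \ref{l-width}. By homotopy invariance, $\Phi(\cdot,1)$ has degree $\pm1$ on $\Omega$. So (\ref{e-aux}) has a solution in $\Omega$, and Proposition \ref{p-aux} turns it into an equilibrium with $k$ effort levels.

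\medskip\emph{Step 6: part (ii).} Take this solution for $k=\lfloor\eta n^2\rfloor$. The function
\[
H(z)=Q(z)-\frac1{2n}-\int m(y)\varphi(y-z)dy
\]
is entire, and the integral has modulus at most $d\,e^{(\operatorname{Im}z)^2/2}$. By (\ref{e-Q}), $|H|\le C\sqrt k\,e^{k/2}$ on the circle $|z|=\sqrt k$. On that circle, $|z-x_i|\ge0.9\sqrt k$ for every $i$. The maximum principle, applied to $H(z)/\prod_i(z-x_i)^2$, gives
\begin{equation}\label{e-flat}
|H(0.3\sqrt k)|\le C\sqrt k\,e^{k/2}\,9^{-k}.
\end{equation}
Textbook effort corresponds to the point $n-\underline x=nq_1=x^*$, and $H'(x)\le Q'(x)=(x^*-x)/n$. If $x^*\le0.2\sqrt k$, then
\[
H(0.3\sqrt k)\le H(0.2\sqrt k)-\frac k{200n}\le-\frac k{200n},
\]
which contradicts (\ref{e-flat}) once $n$ exceeds an absolute constant. For such $n$, therefore, $x^*-d\ge\sqrt k/10\ge\gamma n$, where $\gamma:=\sqrt\eta/20$. In the original units, every effort level is at least $\gamma n\sigma=\gamma\beta/\kappa$ below $a^*$.

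\medskip\emph{Step 7: part (iii).} Let $n\ge1$, and let $x_-<x_+$ be the extreme points of the support of a mixed equilibrium, in the units of (\ref{e-norm}). By Proposition \ref{p-criterion}(i), $x_+<n$. The career value is nonpositive at $x_-$ and nonnegative at $x_+$, so indifference requires $x_-^2\le x_+^2$. The support therefore lies in $[-n,n]$.

Let $u^*$ be the equilibrium payoff. The entire function $u-u^*$ vanishes on the support and has modulus at most $Cne^{18n^2}$ on the disc $|z-2n|\le6n$. Also $u(2n)\le u(n)-n/2\le u^*-n/2$. By Jensen's formula, $u-u^*$ has at most $Cn^2$ zeros in the disc $|z-2n|\le3n$, which contains the support. \qed

\subsection{Proof of Proposition \ref{p-linear} and Theorem \ref{t-cost}}

\emph{Proposition \ref{p-linear}.} If the point mass at $\hat a$ is an equilibrium, the first-order condition forces the piece rate to equal $\underline b$ almost surely. Theorem \ref{t-main}(ii) then supplies another equilibrium. For the second claim, the same result requires $b+(1-\gamma)\beta\ge\kappa\hat a$.

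\medskip\emph{Theorem \ref{t-cost}(i).} Under any partially implementing policy, almost every contract must deter a deviation to $\beta/\kappa$. Thus $W(\hat a)\ge W(\beta/\kappa)+\underline W\ge\underline W$. Contract (\ref{e-contract}) costs at most $\underline W+\kappa\sigma^2/2+\varepsilon$. It remains to show that it fully implements $\hat a$.

Under this contract, $U_G'=g-\beta\lambda_G$, where
\[
g(a)=\frac\varepsilon\sigma\,\varphi\Big(\frac{a+\hat a}\sigma\Big)\Big(1-e^{4\hat a(a-\hat a)/\sigma^2}\Big).
\]
The function $g$ is positive below $\hat a$ and negative above it. So the point mass at $\hat a$ is the only pure equilibrium. Suppose $G$ is a mixed equilibrium. Then $U_G'<0$ from $\hat a$ onward, and $G$ is supported in $[0,\hat a)$. The third central moment of any posterior on effort is thus at most $\hat a$ times its variance in absolute value. That is, $|m_G''|\le(\hat a/\sigma^2)m_G'$, and so $|\lambda_G'|\le(\hat a/\sigma^2)\lambda_G$. But $g'/g<-\hat a/\sigma^2$ on $[0,\hat a)$. Hence $g/\lambda_G$ is strictly decreasing there, and $U_G$ has a unique maximizer. This contradicts mixing.

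\medskip\emph{Theorem \ref{t-cost}(ii).} Contract (\ref{e-contract}) still partially implements $\hat a$, which bounds $W^P$. For a given contract, write $\pi(a)=W(a)-c(a)$, and call $\max_A\pi-\pi(a)$ the \emph{regret} of effort $a$.

\begin{lemma}\label{l-regret}
Let $A$ be finite and $\varepsilon>0$. For all sufficiently small $\sigma$, every incentive policy has an equilibrium with expected regret at most $\varepsilon$.
\end{lemma}

\begin{proof}
The career value is continuous in $G$, and $|V_G|\le B/2$, where $B:=2\beta\max A$. Since $m_G(y)$ predicts effort at least as well as $y$ does,
\[
\sum_aG(a)V_G(a)^2\le\beta^2\E\big(a-m_G(y)\big)^2\le\beta^2\sigma^2.
\]
Hence $|V_G(a)|\le\beta\sqrt\sigma$ whenever $G(a)\ge\sigma$.

Fix a policy $F$. For nonempty $S\subset A$, let $\rho_S=\E_F\min\{B,\max_A\pi-\max_S\pi\}$. There are fewer than $2^{|A|}$ such numbers. We can therefore choose $\bar\rho\in(0,\varepsilon)$ at distance at least $\varepsilon2^{-|A|-1}$ from all of them. Choose $\bar\mu>0$ with $B/(1+\bar\mu)<\bar\rho$.

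Consider an auxiliary game in which the worker maximizes $(1+\mu)\pi+V_G$. His regret is then at most $B/(1+\mu)$. A fictitious player chooses $\mu\in[0,\bar\mu]$ to maximize $\mu(\rho-\bar\rho)$, taking the expected regret $\rho$ as given. The best-reply correspondence on triples $(G,\rho,\mu)\in\Delta(A)\times[0,B]\times[0,\bar\mu]$ has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point. At that point $\rho\le\bar\rho$, because $\rho>\bar\rho$ would force $\mu=\bar\mu$ and hence $\rho<\bar\rho$.

Let $S=\{a:G(a)\ge\sigma\}$, which is nonempty for small $\sigma$. A worker who chooses $a\in S$ has $\pi(a)\ge\max_S\pi-2\beta\sqrt\sigma$. His regret is at most $B$, so it is within $2\beta\sqrt\sigma$ of $\min\{B,\max_A\pi-\max_S\pi\}$. Efforts outside $S$ have total probability at most $|A|\sigma$. Therefore
\[
|\rho-\rho_S|\le2\beta\sqrt\sigma+B|A|\sigma.
\]
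For $\sigma$ below a bound that does not depend on $F$, this rules out $\rho=\bar\rho$. So $\rho<\bar\rho$ and $\mu=0$, and $G$ is an equilibrium of the original game.
\end{proof}

If $F$ fully implements $\hat a$, the equilibrium in Lemma \ref{l-regret} is the point mass at $\hat a$. Then $\E_F[\pi(0)-\pi(\hat a)]\le\varepsilon$, and limited liability gives $\E_FW(\hat a)\ge c(\hat a)-\varepsilon$.

Conversely, pay $c(\hat a)+\varepsilon$ if output exceeds the midpoint of the two highest efforts, and pay nothing otherwise. For small $\sigma$, $\hat a$ is the unique maximizer of $\pi$, and the point mass at $\hat a$ is an equilibrium. In any equilibrium $G$, the lowest effort $a$ in the support has $V_G(a)\le0\le V_G(\hat a)$, so it is optimal only if $a=\hat a$. Thus $|W^*-c(\hat a)|\le\varepsilon$ for small $\sigma$. \qed

\subsection{Proof of Proposition \ref{p-general}}

Let $\xi^\circ$ be the solution in Lemma \ref{l-moment} for $n=1$, and let $R^\circ$ be its function $R$. By Lemma \ref{l-zeros}, $R^\circ$ has a zero of multiplicity exactly $2k$ at the origin and no other zero. Hence $R^\circ<0$ away from the origin, and its derivative of order $2k$ is negative at the origin.

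Put $s=(\sigma c''(a^*)/\beta)^{1/3}$. For $\xi$ near $\xi^\circ$, parameterize effort by $a=a^*+(\sigma/s)(v-q_1)$. Let $G$ put probability proportional to $p_ie^{s^2x_i^2/2}$ on $v=s^2x_i$. These efforts are positive for small $\sigma$. By (\ref{e-payoff}), the worker's payoff divided by $\beta\sigma s$ equals, up to a constant,
\[
\widetilde H(v)=q_0+\frac{q_1^2}2-\Gamma(v-q_1)-\E m(v+sZ),
\]
where
\[
\Gamma(t)=\frac{c(a^*+\sigma t/s)-c(a^*)-c'(a^*)\sigma t/s}{\beta\sigma s}.
\]
As $\sigma\to0$, both $s$ and $\sigma/s$ vanish, and $\Gamma''(t)=c''(a^*+\sigma t/s)/c''(a^*)$. So $\Gamma(t)\to t^2/2$ and $\widetilde H\to R$, with all derivatives, uniformly for $v$ in compact sets and $\xi$ near $\xi^\circ$.

Consider the divided differences of $\widetilde H$ at the doubled points $s^2x_i$. The one of order $j$, multiplied by $j!$, converges uniformly to $R^{(j)}(0)=\Phi_j(\xi,0)$. Since $\xi^\circ$ has nonzero local degree, for all small $\sigma$ there is $\xi_\sigma$ at which $\widetilde H$ and $\widetilde H'$ vanish at every $s^2x_i$, with $\xi_\sigma\to\xi^\circ$.

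It remains to check that $\widetilde H\le0$ for small $\sigma$. On a fixed neighborhood of the origin, $\widetilde H^{(2k)}<0$. The Hermite remainder formula then makes $\widetilde H(v)$ a negative multiple of $\prod_i(v-s^2x_i)^2$ there. On the rest of any fixed compact interval, $\widetilde H<0$ by convergence to $R^\circ$. Outside a large enough interval, $\widetilde H<0$ at every feasible effort, because $m\ge0$ and $\Gamma$ is convex, is minimized at zero, and converges to $t^2/2$.

Hence $G$ is an equilibrium. Its support has length $\sigma sd$, and its lowest point is $q_1\sigma/s$ below $a^*$. Both $d$ and $q_1$ converge to positive limits, which gives the stated orders. \qed

\end{document}
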